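# Directed type theory, in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identity types of Martin-Löf Type Theory (MLTT) make every type a weak $\omega$-groupoid, and they can be interpreted in $\infty$-groupoids. Directed type theories seek the same two results for categories. So far, their Hom-types have been directed at the first level only: the higher cells of a category are trivial or invertible. We present Variance Type Theory (VTT), whose Hom-types are directed at every level. Its Hom-elimination rule is based path induction with one decidable side condition, the same in all dimensions. We construct a model in which closed types are $(\infty,\infty)$-categories, in the form of comical sets, and Hom-types are lax arrow objects. We prove that the elimination rule makes every type a weak $\omega$-category, and that in no dimension does it make all cells reversible. Over a pasting scheme, it defines exactly the cells of the free strict $\omega$-category. As an application, we derive Yoneda's lemma for these types.

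## 1 Introduction

The groupoid model of Hofmann and Streicher [13] showed that identity types carry nontrivial structure. Two later theorems say what this structure is. Syntactically, the iterated identity types of any type form a weak $\omega$-groupoid [4, 19]. Semantically, types can be interpreted as arbitrary $\infty$-groupoids, with identity types given by path objects [1, 14]. Both theorems rest on a single elimination rule, which mentions neither dimensions nor coherences.

It has long been asked whether there is a similar theory of $(\infty,\infty)$-categories [24]. Chu and North [6] recently proposed three desiderata for a directed type theory, and met them for ordinary categories with their Twisted Type Theory (TTT). They expect a suitable Hom-elimination rule to generate all higher coherences, and they leave higher dimensional models open. In unbounded dimension, their desiderata read as follows.

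1. *Types as categories.* Closed types denote $(\infty,\infty)$-categories, with no further condition to be checked.
2. *Emergent categorical structure.* Hom-types have formation, introduction, elimination and computation rules. Their iterates give the $n$-cells, and all compositions and coherences are derived.
3. *Directed path objects.* Hom-introduction denotes the factorization of the diagonal of $A$ through its arrow object.

The difficulty is to say which motives may be eliminated into. To prove a unit law by induction on $p:\mathsf{Hom}(a,y)$, one needs the motive $\mathsf{Hom}(\mathsf{refl}\cdot p,\,p)$. Here $p$ occurs both as a source and as a target, so the motive is not covariant in $p$. Existing theories avoid the problem because their Hom-types are sets or groupoids.

Our solution is to ignore the variance of $p$. Only the endpoint $y$ matters, and only some of its occurrences count. We attach to each term a set of variables, its *support*, and to each type a set $\operatorname{neg}C$ built from the supports of its iterated sources. Path induction is allowed when $y\notin\operatorname{neg}C$. Semantically, this condition makes a certain open box *comical* in the sense of Doherty, Kapulkin and Maehara [9], and hence fillable.

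**Main Theorem.** *Let VTT be MLTT with $1$, $\Sigma$ and $\mathsf{Id}$, extended by the Hom-types of Section 4.*

- **(A)** *VTT has a model, strictly validating all its equations, in which closed types are comical sets and every comical set can interpret a base type. Hom-introduction is the factorization of the diagonal through the lax arrow object (Theorems 16 and 17).*
- **(B)** *Every type, in every context, is a weak $\omega$-category whose cells are the terms of its iterated Hom-types (Theorem 23).*
- **(C)** *There is no $n\geq1$ for which VTT can reverse a generic $n$-cell (Corollary 18). Over a pasting scheme, its Hom-fragment defines exactly the cells of the free strict $\omega$-category, with any prescribed definable boundary (Theorem 25).*

VTT is not an extension of TTT. It needs no twists or opposite types, and we do not treat $\Pi$-types or universes.

**Outline and main contributions.**

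- Section 2 recalls comical sets and sets up a model of MLTT in marked families.
- Section 3 defines the variance of a family and computes it for $\Sigma$, $\mathsf{Hom}$ and $\mathsf{Id}$.
- Section 4 presents VTT and proves that the model is sound.
- Section 5 proves that types are weak $\omega$-categories and determines the definable cells.
- Section 6 treats natural transformations and Yoneda's lemma.
- Section 7 lists open problems.

**Related work.** Licata and Harper [17] gave a directed type theory without Hom-types. North [21] introduced these, and her theory was developed by Neumann and Altenkirch [20] and by Chu and North [6]. In the models of these three theories, Hom-types are sets. The simplicial type theory of Riehl and Shulman [23] reaches $(\infty,1)$-categories, and now has a category of categories [11]. Its categories are the types satisfying a Segal condition, and their hom-types are $\infty$-groupoids. Nuyts [22] proposed a higher dimensional calculus of variances, without a model.

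| Works | Categories described | Hom-types of a category | Source of composition |
|---|---|---|---|
| [6, 20, 21] | 1-categories | sets | Hom-elimination |
| [11, 23] | $(\infty,1)$-categories | $\infty$-groupoids | Segal condition |
| This paper | $(\infty,\infty)$-categories | $(\infty,\infty)$-categories | Hom-elimination |

*Table 1. Directed extensions of MLTT with Hom-types.*

Other works do not extend MLTT. Finster and Mimram [10] describe weak $\omega$-categories by postulating a coherence for each suitable type over a pasting scheme, and Benjamin et al. [3] study the naturality of these operations. Dean [8] obtains higher categorical structure from homomorphism types in globular multicategories, whose contexts are pasting diagrams by definition. Laretto et al. [15] restrict the J-rule by a syntactic polarity condition, in a first-order theory of 1-categories.

We use several known techniques. Deriving J from connections and box filling is standard in cubical type theory [7]. Solving a generic lifting problem to obtain stability under substitution is Voevodsky's method [14]. Section 5 follows the plan of Lumsdaine [19] and uses Steiner's chain complexes [25].

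## 2 Cubical models of MLTT

We work classically, with choice and a Grothendieck universe of small sets.

### 2.1 Comical sets

Let $\square$ be the category of the posets $[1]^n$, with maps generated by faces, degeneracies and both connections ($\min$ and $\max$ of adjacent coordinates). It is closed under products of maps. Operators act on cubes on the right. The injective maps into $[1]^n$ are its *faces*, which we write as words in $\{0,1,\ast\}^n$. A cube is *degenerate* if it has the form $xf$ with $f$ not injective. We write $\pi:[1]^{n+1}\to[1]^n$ for the map that forgets the last coordinate. Every monomorphism of cubical sets is a transfinite composite of pushouts of boundary inclusions $\partial\square^n\to\square^n$.

A *marking* of a cubical set is a set of cubes of positive dimension that contains the degenerate ones.

**Definition 1 (Critical faces).** A *shape* in dimension $n$ is a pair $(i,\varepsilon)$ with $1\le i\le n$ and $\varepsilon\in\{0,1\}$. Its *lid* is the face with $\varepsilon$ in position $i$ and $\ast$ elsewhere. Its *open box* consists of all faces except the lid and $\ast^n$.

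A face $w$ is *critical* if $w_i=\ast$ and, on each side of position $i$, the nearest letter different from $1-\varepsilon$ either is $\ast$ or does not exist. A critical face is *outer* if every letter to the right of position $i$ is $1-\varepsilon$, and *inner* otherwise.

The critical faces are those marked in the comical cube of [9]. The division into inner and outer faces is what we need for variance. Note that $\ast^n$ is always critical.

**Definition 2 (Comical sets [9], after [5]).** A marked cubical set is *comical* if the following hold for every shape.

1. Every open box whose critical faces are marked extends to a marked cube.
2. Let $n\ge2$. If the critical faces of an $n$-cube are marked, and so are its $(n-1)$-faces other than the lid, then the lid is marked.

We use the following results of [9]. Marked cubical sets carry a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the comical sets. A map into a fibrant object is a fibration exactly when it has the two lifting properties above. There are also saturated and $n$-trivial variants. All of these *comical model structures* are monoidal for the Gray tensor product, which extends $\square^m\otimes\square^n=\square^{m+n}$ and marks $x\otimes y$ when $x$ or $y$ is marked. Each is Quillen equivalent to the corresponding model structure for complicial sets. The saturated ones therefore model $(\infty,n)$-categories for $n\le\infty$ [18].

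### 2.2 The marked family model of MLTT

**Definition 3 (Marked families).** A *marked family* $A$ over a cubical set $\Gamma$ consists of:

- a small set $A(\gamma)$ for each cube $\gamma$ of $\Gamma$;
- functorial restriction maps $A(\gamma)\to A(\gamma f)$, written $a\mapsto af$;
- a class of *horizontal* elements over cubes of positive dimension, containing $af$ whenever $f$ is not injective.

A *section* is a choice of elements $t(\gamma)\in A(\gamma)$ with $t(\gamma f)=t(\gamma)f$. The cubical set $\Gamma.A$ has as cubes the pairs $(\gamma,a)$ with $a\in A(\gamma)$.

Substitution is precomposition, so these data form a category with families. It is the usual presheaf model [12], with markings added to the types. It has a unit type, all of whose elements of positive dimension are horizontal. It has $\Sigma$-types, in which a pair is horizontal when both components are.

**Definition 4 (Hom and Id).** For sections $a,b$ of $A$ and an $n$-cube $\gamma$, put
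$$\mathsf{Hom}_A(a,b)(\gamma)=\{c\in A(\gamma\pi)\mid c(\ast^n0)=a(\gamma),\ c(\ast^n1)=b(\gamma)\}.$$
Restriction along $f$ is $c\mapsto c(f\times\mathrm{id})$. An element over a cube of positive dimension is horizontal if it is horizontal in $A$.

The subfamily $\mathsf{Id}_A(a,b)$ consists of those $c$ such that $c(w\ast)$ is horizontal in $A$ for every face $w$ of $[1]^n$, vertices included. The formula $\gamma\mapsto a(\gamma)\pi$ defines sections $\mathsf{refl}_a$ of $\mathsf{Hom}_A(a,a)$ and $\mathsf r_a$ of $\mathsf{Id}_A(a,a)$.

If $f$ is not injective, neither is $f\times\mathrm{id}$. Hence both are marked families. All these constructions commute strictly with substitution.

## 3 Supports and variance

Consider a context $\Gamma=1.A_1.\cdots.A_k$, with variables $x_1,\dots,x_k$. A cube of positive dimension is *$x_j$-horizontal* if its $j$-th component is horizontal. For a set $S$ of variables, it is *$S$-horizontal* if it is $x$-horizontal for all $x\in S$. It is *thin* if it is horizontal in every variable. Degenerate cubes are thin. The definitions below make sense for any cubical set with a finite family of markings.

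**Definition 5 (Support).** A section $t$ *has support* $S$ if $t(\gamma)$ is horizontal whenever $\gamma$ is $S$-horizontal.

Such a section sends thin cubes to horizontal elements.

A *box in $A$ over $\gamma$* is a compatible family of elements $a_w\in A(\gamma w)$, indexed by the faces of an open box. A box, or an element of $A(\gamma)$, is *comical* if its values on the critical faces are horizontal.

**Definition 6 (Variance).** Let $N,P,R$ be sets of variables. A cube $\gamma$ is *admissible* for the shape $(i,\varepsilon)$ if its inner critical faces are thin, and its outer critical faces are $N$-horizontal when $\varepsilon=1$ and $P$-horizontal when $\varepsilon=0$.

A marked family $A$ *has variance* $(N,P,R)$ if the following hold for every shape and every admissible $n$-cube $\gamma$.

- **(F)** Every comical box over $\gamma$ has a horizontal filler.
- **(M)** Suppose that $n\ge2$ and that $\gamma$ is $R$-horizontal. If $a\in A(\gamma)$ is comical and its $(n-1)$-faces other than the lid are horizontal, then its lid is horizontal.

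For $n=1$, condition (F) says that we can transport forwards along edges that are horizontal in $N$, and backwards along edges that are horizontal in $P$. Thus $N$ contains the variables in which $A$ may fail to be covariant, and $P$ those in which it may fail to be contravariant. Over the empty context, Definition 6 is exactly Definition 2.

**Lemma 7 (Substitution).** *Let $\sigma:\Delta\to\Gamma$ be a substitution whose component at each variable $x$ has support $S_x$. Write $\sigma S=\bigcup_{x\in S}S_x$. If $t$ has support $S$, then $t[\sigma]$ has support $\sigma S$. If $A$ has variance $(N,P,R)$, then $A[\sigma]$ has variance $(\sigma N,\sigma P,\sigma R)$.*

*Proof.* The map $\sigma$ sends $\sigma S$-horizontal cubes to $S$-horizontal cubes, and thin cubes to thin cubes. It therefore preserves admissibility. ∎

**Proposition 8 ($\Sigma$-types).** *Let $A$ have variance $(N,P,R)$ over $\Gamma$, and let $B$ have variance $(N',P',R')$ over $\Gamma.(x:A)$. Then $\Sigma_AB$ has variance*
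$$\bigl(N\cup(N'\setminus x),\ P\cup(P'\setminus x),\ R\cup(R'\setminus x)\bigr).$$

*Proof.* For (F), fill the first component of the box, obtaining a comical element $a$. All critical faces of $(\gamma,a)$ are $x$-horizontal, so this cube is admissible for $B$. Now fill the second component. For (M), argue in each component, noting that $(\gamma,a)$ is itself $x$-horizontal. ∎

The next proposition is the combinatorial core of the model.

**Proposition 9 (Hom-types and Id-types).** *Let $A$ have variance $(N,P,R)$, and let $a,b$ have supports $S_a,S_b$. Put $S=S_a\cup S_b$.*

1. *$\mathsf{Hom}_A(a,b)$ has variance $(N\cup S_a,\ P\cup S_b,\ S)$.*
2. *$\mathsf{Id}_A(a,b)$ has variance $(N\cup S,\ P\cup S,\ \varnothing)$.*

*Proof.* We treat $\varepsilon=1$. The other case follows by exchanging $0$ with $1$, $a$ with $b$, and $N$ with $P$.

Compare the shape $(i,1)$ in dimensions $n$ and $n+1$. For a word $w$ of length $n$, Definition 1 gives:

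- $w\ast$ is critical exactly when $w$ is;
- $w0$ is critical exactly when $w$ is, and it is outer exactly when $w$ is;
- $w1$ is critical exactly when $w$ is an inner critical face, and it is then inner.

(1) Let $\gamma$ be admissible for the claimed variance. The faces $(\gamma\pi)(w\ast)$ are degenerate, and $(\gamma\pi)(w0)=(\gamma\pi)(w1)=\gamma w$. By the list above, $\gamma\pi$ is admissible for $A$.

A comical box $(c_w)$ in $\mathsf{Hom}_A(a,b)$ over $\gamma$ determines a box of shape $(i,1)$ in $A$ over $\gamma\pi$, namely
$$w\ast\mapsto c_w,\qquad w0\mapsto a(\gamma w),\qquad w1\mapsto b(\gamma w).$$
This box is comical:

- if $w\ast$ is critical, then $c_w$ is horizontal by assumption;
- if $w0$ is critical, then $\gamma w$ is $S_a$-horizontal, so $a(\gamma w)$ is horizontal;
- if $w1$ is critical, then $w$ is inner, so $\gamma w$ is thin and $b(\gamma w)$ is horizontal.

A horizontal filler in $A$ is a horizontal filler of the original box. This proves (F).

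Now let $c$ and $\gamma$ satisfy the hypotheses of (M). By the same check, $c$ is comical in $A$. Its base $\gamma\pi$ is degenerate, hence $R$-horizontal. Its $n$-faces other than the lid are $a(\gamma)$, $b(\gamma)$, and the faces $c(w\ast)$ for $(n-1)$-faces $w$ other than the lid. The first two are horizontal because $\gamma$ is $S$-horizontal, and the others by assumption. Condition (M) for $A$ now gives the claim.

(2) Fill the box as in (1), obtaining $c$. To see that $c$ lies in $\mathsf{Id}_A(a,b)$, it remains to show that its lid is horizontal in $A$. Since $\ast^n$ is critical, $\gamma$ is $S$-horizontal, so $a(\gamma)$ and $b(\gamma)$ are horizontal. The remaining $n$-faces other than the lid are horizontal because the box lies in $\mathsf{Id}_A(a,b)$. So (M) for $A$ applies, in dimension $n+1\geq2$. Finally, (M) is trivial for $\mathsf{Id}_A(a,b)$, since all its elements of positive dimension are horizontal. ∎

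Our first example shows that Definition 6 covers the fibrations used to interpret TTT.

**Example 10 (Dependent 2-sided fibrations).** Let $q:E\to G.B$ be the unstraightening of a dependent profunctor [6], where $G.B$ is the Grothendieck construction of $B:G\to\mathsf{Cat}$. Morphisms of $E$ are triples $(\alpha,\beta,\theta)$ with $\theta:\alpha_!c\to\beta^*c'$. The third component of a composite is $(B(\alpha')\beta)^*\theta'\circ\alpha'_!\theta$.

Take cubical nerves, whose $n$-cubes are functors out of $[1]^n$. Call an edge $g$-horizontal, $b$-horizontal or horizontal when $\alpha$, $\beta$ or $\theta$, respectively, is invertible. Call all higher cubes horizontal in every sense. The lifts along $q$ then form a family of variance $(\{b\},\{g\},\varnothing)$.

To see this, suppose that $\beta$ is invertible. Horizontal lifts of $(\alpha,\beta)$ with a given source exist. By the formula for composites, they are $q$-opcartesian, and precomposition with them preserves and reflects horizontality. Apply this to the critical edge $0\cdots0\ast0\cdots0$ of a box of shape $(i,1)$. Existence gives (F) for $n=1$. The existence and uniqueness of factorizations give (F) for $n=2$ and $n=3$. For $n\ge4$ the box already contains all squares. Condition (M) has content only for $n=2$, where it follows from reflection and the closure of horizontal edges under composition. The case $\varepsilon=0$ is dual.

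Our second example supplies irreversible cells in each dimension.

**Example 11.** Fix $n\ge1$. An $m$-cube of $Z^n$ is an integer-valued function $c$ on the $(n-1)$-faces of $[1]^m$ such that $\delta c\ge0$ on every $n$-face. Here $\delta$ is the cubical coboundary, in which the face $(j,\eta)$ has sign $(-1)^{j+\eta}$. Operators act as on normalized cochains, which vanish on degenerate cubes. Mark an $n$-cube when $\delta c=0$, and mark all cubes of other positive dimensions.

This is a comical set. For $m<n$, fill a box by extending by zero. For $m=n$, choose the value on the lid so that $\delta c=0$. For $m\ge n+2$, the box contains all $n$-faces.

For $m=n+1$, the box determines $c$. Apart from the lid, the only non-critical $n$-faces are $(i,1-\varepsilon)$ and $(i\pm1,\varepsilon)$, and their signs are opposite to that of the lid. Since $\delta\delta c=0$, the value of $\delta c$ on the lid is the sum of its values on these faces. It is therefore nonnegative, and it vanishes if they are marked. This gives both conditions of Definition 2.

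## 4 Variance Type Theory

### 4.1 Syntax

We start from MLTT with $1$, $\Sigma$ and intensional identity types. The latter have reflexivity $\mathsf r_a$ and the usual based eliminator $\mathsf J^=$. Terms are fully annotated, although we omit most annotations, and rules list their presuppositions as premises.

A *signature* is a list of type constants and term constants, each declared in a context over the earlier ones. A type constant $K$ comes with three subsets $\operatorname{neg}K$, $\operatorname{pos}K$, $|K|$ of the variables of its context. A term constant $k$ comes with one such subset $|k|$.

**Definition 12 (Syntactic support and variance).** We define sets of free variables by recursion on raw syntax. For terms,
$$|x|=\{x\},\qquad |\star|=|\mathsf{refl}_a|=|\mathsf r_a|=\varnothing,\qquad |(s,t)|=|s|\cup|t|,\qquad|\mathsf{fst}\,t|=|\mathsf{snd}\,t|=|t|,$$
$$|\mathsf J^=_{y.p.C}(d,q)|=|d|,\qquad |\mathsf J^\pm_{y.p.C}(d,q)|=\begin{cases}|d|\cup|q|&\text{if }y\in|C|,\\ |d|&\text{otherwise.}\end{cases}$$
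For types,
$$\begin{array}{c|ccc}
C&\operatorname{neg}C&\operatorname{pos}C&|C|\\\hline
1&\varnothing&\varnothing&\varnothing\\
\mathsf{Hom}_A(a,b)&\operatorname{neg}A\cup|a|&\operatorname{pos}A\cup|b|&|a|\cup|b|\\
\mathsf{Id}_A(a,b)&\operatorname{neg}A\cup|a|\cup|b|&\operatorname{pos}A\cup|a|\cup|b|&\varnothing
\end{array}$$
For each $F$ among $\operatorname{neg}$, $\operatorname{pos}$ and $|\cdot|$, put $F(\Sigma_{x:A}B)=F(A)\cup(F(B)\setminus x)$. For a constant $K$ applied to arguments $\sigma$, put $F(K[\sigma])=\bigcup_{x\in F(K)}|\sigma x|$, and likewise for term constants.

The support of a variable does not include the variables of its type, and the support of $\mathsf{refl}_a$ does not include those of $a$.

**Definition 13 (VTT).** *Variance Type Theory* adds the following rules.
$$\frac{\Gamma\vdash a:A\qquad\Gamma\vdash b:A}{\Gamma\vdash\mathsf{Hom}_A(a,b)\ \mathsf{Ty}}\qquad\qquad\frac{\Gamma\vdash a:A}{\Gamma\vdash\mathsf{refl}_a:\mathsf{Hom}_A(a,a)}$$

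$$\frac{\begin{array}{c}\Gamma,\,y:A,\,p:\mathsf{Hom}_A(a,y)\vdash C\ \mathsf{Ty}\qquad y\notin\operatorname{neg}C\\ \Gamma\vdash d:C[a/y,\mathsf{refl}_a/p]\qquad\Gamma\vdash q:\mathsf{Hom}_A(a,b)\end{array}}{\Gamma\vdash\mathsf J^+_{y.p.C}(d,q):C[b/y,q/p]}$$

The rule for $\mathsf J^-$ is the same, with $p:\mathsf{Hom}_A(y,a)$, $q:\mathsf{Hom}_A(b,a)$ and the condition $y\notin\operatorname{pos}C$. The computation rules are $\mathsf J^\pm_{y.p.C}(d,\mathsf{refl}_a)\equiv d$. The congruence rules require both sides to be well typed.

An induction on raw syntax shows that, for each of our sets $F$ and each expression $E$,
$$F(E[\sigma])=\bigcup_{x\in F(E)}|\sigma x|.\tag{1}$$
In the case of an eliminator, one uses that the bound variable $y$ is fresh for $\sigma$. Hence $y\in F(C[\sigma])$ exactly when $y\in F(C)$. The side conditions are therefore stable under substitution, and weakening, exchange and substitution are admissible as usual.

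**Example 14.** Let $A$ be closed. For $f:\mathsf{Hom}_A(c,a)$ and $g:\mathsf{Hom}_A(a,b)$, define
$$f\cdot g=\mathsf J^+_{y.p.\mathsf{Hom}(c,y)}(f,g).$$
Then $|f\cdot g|=|f|\cup|g|$. The motive $\mathsf{Hom}(\mathsf{refl}_a\cdot p,\,p)$ has negative part $|a|\cup\{p\}$, so it is allowed. So is $\mathsf{Hom}((e\cdot f)\cdot p,\ e\cdot(f\cdot p))$.

The motive $\mathsf{Hom}(y,a)$, which would reverse arrows, is not allowed. Neither is $\mathsf{Hom}_{\mathsf{Hom}(y,y)}(\mathsf{refl}_y,\mathsf{refl}_y)$.

### 4.2 Hom-elimination

We now construct $\mathsf J^+$ in marked families. Let $a$ be a section of $A$ over $\Gamma$, and write $\Gamma^a=\Gamma.(y:A).(p:\mathsf{Hom}_A(a,y))$. For an $n$-cube $z=(\gamma,b,c)$ of $\Gamma^a$, define the $(n+1)$-cube
$$\kappa(z)=(\gamma\pi,\ c,\ c\mu),\qquad\text{where }\mu(k,t,s)=(k,\min(t,s))\text{ for }k\in[1]^n.$$
This is a cube of $\Gamma^a$: the faces $s=0$ and $s=1$ of $c\mu$ are $a(\gamma\pi)$ and $c$. Direct substitution gives the following properties.

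- **(K1)** $\kappa(zf)=\kappa(z)(f\times\mathrm{id})$.
- **(K2)** The faces $t=0$ and $t=1$ of $\kappa(z)$ are $(\gamma,a(\gamma),\mathsf{refl}_a(\gamma))$ and $z$.
- **(K3)** If $z=(\gamma,a(\gamma),\mathsf{refl}_a(\gamma))$, then $\kappa(z)=z\pi$.
- **(K4)** $\kappa(z)$ is horizontal in every variable other than $y$. It is $y$-horizontal if $c$ is horizontal in $A$.

For (K4), note that $\gamma\pi$ and $c\mu$ are degenerate.

Say that a family $C$ over $\Gamma^a$ *admits transport* if, for every $n$-cube $z$, each box of shape $(n+1,1)$ over $\kappa(z)$ whose faces $w\ast$ are all horizontal has a horizontal filler. This property does not involve the markings of $\Gamma$, and it is stable under substitution in $\Gamma$.

**Proposition 15 (Hom-Elim).**

1. *Suppose that $C$ admits transport, and let $d$, $b$, $q$ be sections as in Definition 13. One can choose sections $\mathsf J^+(d,q)$ of $C[b,q]$ so that the choice commutes with substitution and $\mathsf J^+(d,\mathsf{refl}_a)=d$.*
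2. *If $C$ has variance $(N,P,R)$ and $y\notin N$, then $C$ admits transport.*
3. *In the situation of (2), let $d,q$ have supports $S_d,S_q$. Then $\mathsf J^+(d,q)$ has support $S_d\cup S_q$. If $y\notin R$, it has support $S_d$.*

*Proof.* (1) Let $W$ be the large cubical set whose $n$-cubes are the tuples $\xi=(A,a,C,d,b,q)$ over $\square^n$ in which $C$ admits transport. Operators act by substitution. Let $W_0\subseteq W$ consist of the tuples with $b=a$ and $q=\mathsf{refl}_a$. Write $z_\xi$ and $d_\xi$ for the values of $(\mathrm{id},b,q)$ and $d$ at the identity cube of $\square^n$.

Define a cubical set $E$ over $W$. Its $n$-cubes are the pairs $(\xi,\ell)$ with $\ell\in C(\kappa(z_\xi))$ such that $\ell(\ast^n0)=d_\xi$ and every $\ell(w\ast)$ is horizontal. By (K1), we may set $(\xi,\ell)f=(\xi f,\ell(f\times\mathrm{id}))$.

A lift of the boundary of $\xi$ to $E$, together with $d_\xi$, is a box of shape $(n+1,1)$ over $\kappa(z_\xi)$ whose faces $w\ast$ are horizontal. It has a horizontal filler, since $C$ admits transport. Thus $E\to W$ lifts against boundary inclusions, and hence against all monomorphisms.

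By (K3), the assignment $\xi\mapsto(\xi,d_\xi\pi)$ is a section over $W_0$. Extend it, once and for all, to a section $\xi\mapsto(\xi,\ell_\xi)$ over $W$.

A tuple over $\Gamma$ restricts along each $n$-cube $\gamma$ to a cube $\xi_\gamma$ of $W$. Put
$$\mathsf J^+(d,q)(\gamma)=\ell_{\xi_\gamma}(\ast^n1).$$
By (K2), this is a section of $C[b,q]$. It depends only on $\xi_\gamma$, so it commutes with substitution. If $q=\mathsf{refl}_a$, then $\xi_\gamma\in W_0$ and the value is $d(\gamma)$.

(2) For the shape $(n+1,1)$, every critical face is outer and has the form $w\ast$. We have $\kappa(z)(w\ast)=\kappa(zw)$, which is $N$-horizontal by (K4). So $\kappa(z)$ is admissible, and (F) applies.

(3) Let $\gamma$ have dimension $n\ge1$ and be horizontal in the claimed support. Put $z=(\gamma,b(\gamma),q(\gamma))$ and $\ell=\ell_{\xi_\gamma}$. The cube $\kappa(z)$ is admissible. It is $R$-horizontal by (K4), because $q(\gamma)$ is horizontal if $y\in R$. The element $\ell$ is comical. Its $n$-faces other than the lid are $d(\gamma)$ and faces of the form $\ell(w\ast)$, all of which are horizontal. By (M), its lid $\mathsf J^+(d,q)(\gamma)$ is horizontal. ∎

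The construction of $\mathsf J^-$ is the same, with $\max$ in place of $\min$, the shape $(n+1,0)$, and $P$ in place of $N$.

For $\mathsf J^=$, use the construction of $\mathsf J^+$ with $\mathsf{Id}$ in place of $\mathsf{Hom}$. The element $c\mu$ lies in $\mathsf{Id}$, since each of the relevant faces is degenerate or has the form $c(w\ast)$. Now $c$ is always horizontal, so $\kappa(z)$ is thin. Hence parts (2) and (3) hold with no condition on $y$, and $\mathsf J^=(d,q)$ has support $S_d$.

### 4.3 The comical model

An *interpretation* of a signature assigns to each type constant a marked family with the declared variance, and to each term constant a section with the declared support. In particular, a closed type constant may be any comical set.

**Theorem 16 (Soundness).** *Every interpretation of a signature extends to VTT. A type $A$ denotes a marked family of variance $(\operatorname{neg}A,\operatorname{pos}A,|A|)$. A term $t$ denotes a section with support $|t|$. Judgementally equal expressions have equal denotations.*

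*Proof.* Define a partial interpretation of raw syntax in the usual way [12], using Section 2.2 and Proposition 15(1). An eliminator is interpreted only when its motive admits transport. This condition is stable under substitution, and all our operations commute strictly with substitution. So the usual lemma holds: if an expression and a substitution are both interpreted, then the substituted expression is interpreted by their composite.

We prove the theorem, including definedness, by induction on derivations. Constants are handled by Lemma 7. The type formers are handled by Propositions 8 and 9, and the case of $1$ is trivial. The supports of variables, pairs and projections are immediate. The sections $\mathsf{refl}_a$ and $\mathsf r_a$ take degenerate values, so they have empty support.

For an eliminator, the induction hypothesis gives the variance of the motive. The side condition and Proposition 15(2) show that the term is interpreted, and Proposition 15(3) gives its support. The computation rules hold by Proposition 15(1), and the equations for $1$ and $\Sigma$ hold as in any presheaf model. Conversion preserves supports, because equal types denote the same marked family. ∎

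From now on, we regard each context as a marked cubical set by marking its thin cubes. Let $[K,-]$ be right adjoint to $-\otimes K$, and let $\widetilde\square^1$ be the marked interval.

**Theorem 17 (Types as $(\infty,\infty)$-categories).**

1. *Every context is a comical set, and every projection $\Gamma.A\to\Gamma$ is a fibration.*
2. *For closed $A$, the context $(x:A,\,y:A,\,\mathsf{Hom}_A(x,y))$ is the lax arrow object $[\square^1,A]$. The term $\mathsf{refl}$ gives the factorization $A\to[\square^1,A]\to A\times A$ of the diagonal. Likewise, $\mathsf{Id}$ gives the path object $[\widetilde\square^1,A]$.*
3. *Fix any comical model structure. If the projections of the type constants are fibrations in it, then so are all projections $\Gamma.A\to\Gamma$.*

*Proof.* (1) A cube whose critical faces are thin is admissible for every variance, and it is itself thin. So (F) and (M) give the two lifting properties for $\Gamma.A\to\Gamma$. Now use induction on the length of the context.

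(2) An $n$-cube of $[\square^1,X]$ is an $(n+1)$-cube $c$ of $X$. It is marked when $c$, $c(\ast^n0)$ and $c(\ast^n1)$ are marked. The cubes of $[\widetilde\square^1,X]$ are those for which every $c(w\ast)$ is marked, and the marking is inherited. This agrees with Definition 4.

(3) Use induction on $A$. An instance of a constant gives a pullback of a fibration, the unit type gives an isomorphism, and a $\Sigma$-type gives a composite. By the description in (2), the projection of $\mathsf{Hom}_A(a,b)$ is a pullback of
$$[\square^1,\Gamma.A]\longrightarrow[\square^1,\Gamma]\times_{[\partial\square^1,\Gamma]}[\partial\square^1,\Gamma.A].$$
This map is a fibration because the model structure is monoidal. For $\mathsf{Id}$, replace $\square^1$ by $\widetilde\square^1$. ∎

Thus, if the base types are saturated or $n$-trivial and the dependent constants are fibrations of the same kind, then every closed type is again saturated or $n$-trivial.

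For a closed type constant $X$, let $X_n$ be the context
$$x_0,y_0:X,\quad x_1,y_1:\mathsf{Hom}(x_0,y_0),\quad\dots,\quad x_n:\mathsf{Hom}(x_{n-1},y_{n-1}),$$
where $X_0$ is $(x_0:X)$.

**Corollary 18 (Directedness).** *Over the signature $\{X\}$, there is no $n\ge1$ for which $\mathsf{Hom}(y_{n-1},x_{n-1})$ has a term in context $X_n$.*

*Proof.* Interpret $X$ as the comical set $Z^n$ of Example 11. It has one cube in each dimension below $n-1$, and its $(n-1)$-cubes are the integers. These integers are thus the vertices of the $(n-1)$-fold Hom-type. A vertex of $\mathsf{Hom}(u,v)$ is an $n$-cube with faces $u,v$ in the first coordinate and degenerate faces in the others. It exists exactly when $u\le v$. So $X_n$ has a vertex with $x_{n-1}=0$ and $y_{n-1}=1$, over which the reversed type is empty. ∎

## 5 Types are weak ω-categories

The *pure theory* is the fragment of VTT with one closed type constant $X$ and with Hom-types as the only type former. Put $\dim X=0$ and $\dim\mathsf{Hom}_B(u,v)=\dim B+1$. The dimension of a term is that of its type.

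A pure type $C$ of dimension $n$ has iterated sources $u_0,\dots,u_{n-1}$ and targets $v_0,\dots,v_{n-1}$, where $u_k$ and $v_k$ have dimension $k$. By definition,
$$\operatorname{neg}C=\bigcup_k|u_k|,\qquad\operatorname{pos}C=\bigcup_k|v_k|.$$

### 5.1 The chain of a term

We refine supports by counting multiplicities. To each raw pure term we assign an $\mathbb N$-linear combination of variables:
$$[x]=x,\qquad[\mathsf{refl}_a]=0,\qquad[\mathsf J^\pm_{y.p.C}(d,q)]=[d]+m[q].$$
Here $m$ is the coefficient of $y$ in $[u]+[v]$ if $C=\mathsf{Hom}_B(u,v)$, and $m=0$ if $C=X$.

By induction, $|t|$ is the set of variables occurring in $[t]$. As in (1), we have $[t[\sigma]]=\sigma_*[t]$, where $\sigma_*$ is the linear map $x\mapsto[\sigma x]$. The computation rules and the congruence rules preserve chains. Hence equal terms have equal chains, and equal types have the same dimension and the same chains $[u_k],[v_k]$.

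For a variable $x:\mathsf{Hom}_B(u,v)$, put $\partial x=[v]-[u]$. For a variable $x:X$, put $e(x)=1$. Extend both maps linearly.

**Lemma 19.** *Let $\Gamma\vdash t:C$ be pure of dimension $n$. Then $[t]$ involves only variables of dimension $n$. If $C=X$, then $e[t]=1$. If $C=\mathsf{Hom}_B(u,v)$, then $\partial[t]=[v]-[u]$.*

*Proof.* We use induction on derivations, proving the claim also for the sources and targets of each well-formed type. Variables, $\mathsf{refl}$ and conversion are immediate.

Let $t=\mathsf J^+_{y.p.C}(d,q)$ with $q:\mathsf{Hom}_A(a,b)$. If $C=X$, then $[t]=[d]$ and we are done. Suppose that $C=\mathsf{Hom}_B(u,v)$. If $m>0$, then $y$ has dimension $n-1$, so $q$ has dimension $n$. This proves the claim on dimensions.

Put $h=[v]-[u]$. Since $y\notin|u|$, the coefficient of $y$ in $h$ is $m$. We claim that the coefficient of $p$ in $h$ is zero. If $B=X$, this holds for reasons of dimension. Otherwise $\partial h=0$, because $u$ and $v$ have the same type. The variable $p$ is the only one whose boundary involves $y$, so the coefficient of $p$ in $h$ equals that of $y$ in $\partial h$, which is zero.

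Let $\rho=[a/y,\mathsf{refl}_a/p]$ and $\tau=[b/y,q/p]$. It follows that
$$\tau_*h=\rho_*h+m([b]-[a])=\partial[d]+m\,\partial[q]=\partial[t].$$
For $\mathsf J^-$, the coefficient of $y$ in $h$ is $-m$ and $\partial[q]=[a]-[b]$. The same equation results. ∎

The next lemma is the analogue of Lumsdaine's analysis of the context $(x:X)$ in [19].

**Lemma 20.** *In the context $(x:X)$, every pure type is judgementally an iterated Hom-type on iterated reflexivities. Every pure term of dimension $n$ is judgementally equal to the $n$-fold reflexivity $\mathsf{refl}^n_x$.*

*Proof.* For a pure context $\Gamma$, let $\rho$ send each variable of dimension $k$ to $\mathsf{refl}^k_x$. We show by induction on derivations that $\rho$ is well typed, and that it sends each type and term over $\Gamma$ to one of the stated form.

Only the eliminators need comment. By the induction hypothesis, $b[\rho]\equiv a[\rho]$ and $q[\rho]\equiv\mathsf{refl}_{a[\rho]}$. So $\mathsf J^\pm(d,q)[\rho]\equiv d[\rho]$, which has the stated form.

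Finally, for $\Gamma=(x:X)$ the substitution $\rho$ is the identity. ∎

### 5.2 Coherence

A *pasting scheme* is a finite globular set obtained inductively as follows. Take $0$-cells $f_0,\dots,f_r$, with $r\ge0$, and place the suspension of a pasting scheme between each consecutive pair.

Thus the $k$-cells of a pasting scheme $T$ are partitioned into *columns* $f_0,\dots,f_r$ of parallel cells. Every $(k+1)$-cell goes from some $f_{j-1}$ to $f_j$, and the cells from $f_{j-1}$ to $f_j$ form a column. The $k$-cells of the $k$-dimensional source of $T$ are the first cells of the columns. In particular, none of them is the target of a cell.

Let $\Gamma_T$ be the pure context with one variable for each cell of $T$.

Suppose that $T$ has dimension $k+1$, and choose a column $f_0,\dots,f_r$ of $k$-cells with $r\ge1$. There is exactly one cell $\alpha_j:f_{j-1}\to f_j$ for each $j$. Removing $f_r$ and $\alpha_r$ leaves a pasting scheme $T'$. Up to exchange,
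$$\Gamma_T=\Gamma_{T'},\ f_r:B,\ \alpha_r:\mathsf{Hom}_B(f_{r-1},f_r).\tag{2}$$
This is the context of a motive for $\mathsf J^+$. Removing $f_0$ and $\alpha_1$ instead gives the context of a motive for $\mathsf J^-$.

**Lemma 21.** *Let $C$ be a type over $\Gamma_T$ which is pure, or has the form $\mathsf{Id}_B(u,v)$ with $B,u,v$ pure. Suppose that no variable in $\operatorname{neg}C$ is the target of a cell of $T$. Then $C$ has a term, which is pure if $C$ is.*

*Proof.* We use induction on the size of $T$. If $T$ is a point, Lemma 20 shows that a reflexivity term, or the variable itself, has type $C$.

Otherwise write $\Gamma_T$ as in (2), and let $\rho=[f_{r-1}/f_r,\mathsf{refl}/\alpha_r]$. Since $f_r$ is a target, $f_r\notin\operatorname{neg}C$. By (1) and $|\mathsf{refl}|=\varnothing$, we get $\operatorname{neg}(C[\rho])\subseteq\operatorname{neg}C$. The induction hypothesis gives $d:C[\rho]$, and then $\mathsf J^+(d,\alpha_r):C$. ∎

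We recall the definition of Batanin and Leinster [2, 16], in the form used in [19]. A *pasting diagram* $D$ of dimension $n$ is a pasting scheme of dimension at most $n$, regarded as an $n$-cell. It has a boundary $\partial D$, with source and target inclusions into $D$.

A globular operad has a set of operations for each such $D$. It is *contractible* if, for $n\geq 1$, any two parallel operations of shape $\partial D$ are the source and target of an operation of shape $D$. A *weak $\omega$-category* is an algebra for the initial operad with a chosen contraction. So an algebra for any contractible operad is a weak $\omega$-category.

The contexts $X_n$ form a globular object in the syntactic category of the pure theory. The context $\Gamma_D$ is its limit of shape $D$, since a substitution into $\Gamma_D$ is a compatible choice of one term for each cell. By [19, Section 3], there is then an *endomorphism operad* $\mathcal P$. An operation of shape $D$ is a substitution $\Gamma_D\to X_n$, together with substitutions $\sigma_k,\tau_k:\Gamma_{\partial^{n-k}D}\to X_k$ for $k<n$, commuting with sources and targets. Functors that preserve these limits induce maps of endomorphism operads.

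**Proposition 22.** *The operad $\mathcal P$ is contractible.*

*Proof.* Two parallel operations of shape $\partial D$ determine a pure type $C$ of dimension $n$ over $\Gamma_D$. Its source $u_k$ is given by $\sigma_k$, in the variables of the $k$-dimensional source of $D$. Its target $v_k$ is given by $\tau_k$, in the variables of the $k$-dimensional target. An operation with the prescribed boundary is precisely a term of $C$.

By Lemma 19, $|u_k|$ consists of $k$-cells. These belong to the $k$-dimensional source of $D$, so none of them is a target. Lemma 21 provides the term. ∎

For a type $\Delta\vdash A$ of VTT, let $A_\bullet$ be the globular set whose $n$-cells are the tuples of terms
$$a_0,b_0:A,\quad a_1,b_1:\mathsf{Hom}(a_0,b_0),\quad\dots,\quad a_n:\mathsf{Hom}(a_{n-1},b_{n-1})$$
in context $\Delta$, up to judgemental equality.

**Theorem 23.** *For every signature and every type $\Delta\vdash A$, the globular set $A_\bullet$ is a weak $\omega$-category. The structure is preserved by substitution in $\Delta$.*

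*Proof.* Replace $X$ by $A$ in a pure derivation, choosing its variables outside $\Delta$. By induction on raw syntax, this leaves the supports of terms unchanged, and adds only variables of $\Delta$ to $\operatorname{neg}C$, $\operatorname{pos}C$ and $|C|$. So the side conditions still hold, and we obtain a derivation over $\Delta$.

Send a pure context $\Gamma$ to the set of substitutions $\Delta\to(\Delta,\Gamma[A/X])$ over $\Delta$. This is a functor. It sends $X_n$ to $A_n$, and $\Gamma_D$ to the set of globular maps $D\to A_\bullet$. It therefore preserves the relevant limits and induces an action of $\mathcal P$ on $A_\bullet$. The action is by substitution into fixed terms, so it is natural in $\Delta$. Proposition 22 concludes the proof. ∎

**Remark 24.** The coherence laws also hold as identifications. Suppose that $D$ has dimension $n$ but no $n$-cells. Then no $(n-1)$-cell of $D$ is a target. So Lemma 21 also applies to $\mathsf{Id}(u_{n-1},v_{n-1})$. This covers associativity, the unit laws, interchange and all their higher analogues.

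### 5.3 The definable cells

Let $T^*$ be the free strict $\omega$-category on a pasting scheme $T$. By Steiner [25, Proposition 3.3], its $n$-cells are the tables
$$(c^-_0,c^+_0;\ \dots;\ c^-_n,c^+_n),\qquad c^-_n=c^+_n,$$
where each $c^\pm_k$ is an $\mathbb N$-linear combination of $k$-cells of $T$, and
$$e(c^\pm_0)=1,\qquad\partial c^\pm_{k+1}=c^+_k-c^-_k.$$
We put $c_k^\pm=0$ for $k>n$.

By Lemma 19, every pure term $t$ over $\Gamma_T$ determines a cell $\langle t\rangle$ of $T^*$. Its entries are the chains $[u_k],[v_k]$ of its type, followed by $[t]$. The converse holds in a strong form.

**Theorem 25.** *Let $C$ be a pure type of dimension $n$ over $\Gamma_T$. Let $c$ be an $n$-cell of $T^*$ with $c^-_k=[u_k]$ and $c^+_k=[v_k]$ for $k<n$. Then $c=\langle t\rangle$ for some pure term $t:C$.*

*In particular, $\mathsf{Hom}(u,v)$ has a pure term exactly when $T^*$ has a cell $\langle u\rangle\to\langle v\rangle$.*

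*Proof.* We first show that the coefficients of each $c^\pm_k$ on any one column have sum at most $1$. For $k=0$, this follows from $e(c^\pm_0)=1$. Consider the column of $(k+1)$-cells from $f_{j-1}$ to $f_j$, and let $\varphi$ be the sum of the coefficients of $f_j,\dots,f_r$. The sum for $c^\pm_{k+1}$ on this column is
$$\varphi(\partial c^\pm_{k+1})=\varphi(c^+_k)-\varphi(c^-_k),$$
which is at most $1$ by induction.

We now use induction on the size of $T$. If $T$ is a point, Lemma 20 shows that $\mathsf{refl}^n_x$ is the required term. Otherwise let $T$ have dimension $k+1$, and choose a column $f_0,\dots,f_r$ of $k$-cells with $r\ge1$.

We claim that $f_r$ does not occur in $c^-_k$, or $f_0$ does not occur in $c^+_k$. The cell $f_0$ is not a target, so its coefficient in $c^+_k-c^-_k=\partial c^-_{k+1}$ is at most zero. If it occurs in $c^+_k$, it therefore occurs in $c^-_k$. By the first paragraph, $f_r$ then does not occur in $c^-_k$.

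Suppose that $f_r$ does not occur in $c^-_k$. By Lemma 19, $f_r\notin\operatorname{neg}C$. Let $\rho$ be as in the proof of Lemma 21. The map $\rho_*$ preserves $\partial$, $e$ and nonnegativity, so $\rho_*c$ is a cell of $(T')^*$ with boundary given by $C[\rho]$. By induction there is a term $d:C[\rho]$ with $[d]=\rho_*c^-_n$. Put $t=\mathsf J^+(d,\alpha_r)$, so that
$$[t]=\rho_*c^-_n+m\alpha_r.$$

- If $n\ne k+1$, then $m=0$ for reasons of dimension. Moreover, $c_n^-$ involves neither $\alpha_r$ nor $f_r$; for $n=k$ this uses our assumption on $f_r$. So $[t]=c^-_n$.
- If $n=k+1$, then $m$ is the coefficient of $f_r$ in $c^+_k-c^-_k=\partial c^-_n$. This is the coefficient of $\alpha_r$ in $c^-_n$, and $\rho_*$ deletes exactly that summand. So again $[t]=c^-_n$.

If instead $f_0$ does not occur in $c^+_k$, then $f_0\notin\operatorname{pos}C$. The symmetric argument applies, with $\mathsf J^-$ and $\alpha_1$. ∎

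Over pasting schemes, then, the side conditions exclude no cell that exists in the strict theory, and they admit no other.

## 6 Applications

### 6.1 Natural transformations

Let $A$ and $B$ be closed types, and let $x:A\vdash f,g:B$. By Theorems 16 and 17, a term $x:A\vdash t:\mathsf{Hom}_B(f,g)$ denotes a map $A\to[\square^1,B]$. Equivalently, it denotes a map $A\otimes\square^1\to B$, that is, a lax transformation from $f$ to $g$.

If $x\notin|t|$, then the naturality cube of $t$ at every cube of positive dimension is marked. So the syntactic support certifies that a transformation is strong. In Example 10 there is no distinction, because all squares are marked.

### 6.2 Yoneda lemma

Let $\Gamma\vdash a:A$, and let $C$ be a type over $\Gamma,\,y:A,\,p:\mathsf{Hom}_A(a,y)$. Call $C$ *covariant* if $y\notin\operatorname{neg}C$. Call a term $t:C$ *natural* if $y\notin|t|$. Semantically, a natural term sends cubes that are horizontal in $\Gamma$ and $p$ to horizontal elements, however $y$ moves. This is the higher form of preserving opcartesian lifts.

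For covariant $C$, put
$$\mathsf{ev}(t)=t[a/y,\mathsf{refl}_a/p],\qquad\mathsf{ext}(d)=\mathsf J^+_{C}(d,p).$$

**Theorem 26 (Yoneda).** *Let $C$ be covariant.*

1. *For every $\Gamma\vdash d:C[a/y,\mathsf{refl}_a/p]$, the term $\mathsf{ext}(d)$ is natural and $\mathsf{ev}(\mathsf{ext}(d))\equiv d$.*
2. *For every $t:C$, there is a natural term of $\mathsf{Hom}_C(\mathsf{ext}(\mathsf{ev}(t)),t)$.*
3. *If $t$ is natural, there is a natural term of $\mathsf{Id}_C(\mathsf{ext}(\mathsf{ev}(t)),t)$.*
4. *If $t,t'$ are natural, then $\mathsf{Hom}_C(t,t')$ and $\mathsf{Id}_C(t,t')$ are covariant.*

*Hence, up to identifications, evaluation at $\mathsf{refl}_a$ is a bijection from natural terms of $C$ to terms of $C[a/y,\mathsf{refl}_a/p]$. The same holds for the cells between them, in every dimension.*

*Proof.* We have $|\mathsf{ext}(d)|\subseteq|d|\cup\{p\}$, and this set does not contain $y$. With the computation rule, this gives (1). Part (4) is immediate from Definition 12.

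The type in (2) is covariant, because its source is natural. Evaluating it gives $\mathsf{Hom}(\mathsf{ev}(t),\mathsf{ev}(t))$, so we may apply $\mathsf{ext}$ to $\mathsf{refl}$. The type in (3) is covariant by (4), and we apply $\mathsf{ext}$ to $\mathsf r$.

Evaluation preserves identifications, being a substitution. Extension preserves them by (1), applied to the covariant type $\mathsf{Id}_C(\mathsf{ext}(d),\mathsf{ext}(d'))$. So (1) and (3) give the bijection, and (4) lets us iterate it. ∎

Taking $C=F(y)$, we find that natural maps $\mathsf{Hom}_A(a,-)\to F$ correspond to terms of $F(a)$. For instance, $F(y)$ may be $\mathsf{Hom}_U(u,G(y))$, for any closed type $U$, closed term $u:U$ and term $y:A\vdash G(y):U$. The type $A$ may be open, and the values of $F$ are arbitrary $(\infty,\infty)$-categories.

## 7 Conclusion and future work

One side condition on path induction suffices to meet the three desiderata of Chu and North in all dimensions. The rule is strong enough to generate every composition and coherence of a weak $\omega$-category. It is also weak enough to hold in every $(\infty,\infty)$-category.

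Several questions remain. The first is to add $\Pi$-types, which must be restricted already for ordinary categories [6]. The second is to add a directed univalent universe. This would require an extension theorem for families of a given variance, which we have not proved. It would also be useful to compare such families with the other notions of cocartesian fibration of $(\infty,\infty)$-categories. Finally, Theorem 25 concerns pasting schemes only, and we do not know whether the pure theory is complete for the comical model over arbitrary contexts.
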